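\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\z}{\Theta}
\newcommand{\md}{M(d,0)}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Strange duality for $W(2,0,2)$ on $\mathbb{P}^2$\\ by restriction to unions of lines.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.}
We give a short proof of Yuan's theorem that Le Potier's strange duality on $\p^2$ holds for the pair $(W(2,0,2),M(d,0))$ for every $d>0$. The main point is that a section of the determinant line bundle on $M(d,0)$ is determined by its values at the sheaves $\mo_{L_1}(-1)\oplus\cdots\oplus\mo_{L_d}(-1)$, where the $L_i$ are lines. This follows from an elementary row operation and the vanishing of $\Lambda^k\bc^3$ for $k\geq4$.
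\end{flushleft}

\section{Introduction.}
Strange duality predicts that the spaces of theta functions on two moduli spaces of sheaves with orthogonal classes are dual to each other. On curves it is a theorem of Belkale \cite{Bel} and Marian--Oprea \cite{MO}. This note concerns the version on the projective plane, which is due to Le Potier (see \cite{Da}).

The setting is the following. Let $W(r,0,n)$ be the moduli space of semistable sheaves on $\p^2$ of rank $r$ with $c_1=0$ and $c_2=n$, and call their class $c^r_n$. Let $\md$ be the moduli space of semistable 1-dimensional sheaves with $c_1=dH$ and $\chi=0$, and call their class $u_d$. The class $u_d$ gives a determinant line bundle $\lambda_2(d)$ on $W(2,0,2)$, and the class $c^2_2$ gives a determinant line bundle $\z_d^2(2)$ on $\md$. The bundle $\lambda_2(d)\boxtimes\z^2_d(2)$ has a nonzero section $\sigma$, canonical up to a scalar, such that
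\begin{equation}\label{sigma}
\sigma([G],[F])=0\iff H^0(G\otimes F)\neq0
\end{equation}
(Theorem 2.1 in \cite{Da}). By the K\"unneth formula $\sigma$ lies in $H^0(\lambda_2(d))\otimes H^0(\z_d^2(2))$, and the \emph{strange duality map} $SD$ is contraction with $\sigma$. The map for a general pair $(u_d,c^r_n)$ is defined in the same way, and the conjecture is that it is bijective.

The first results in rank two required $d$ to be small. Danila \cite{Da} treated $d\leq3$ with $n$ small, and Abe \cite{Abe} treated $d\leq 2$ with $n$ arbitrary. For $n=2$, Yuan \cite{Y1} obtained all $d$. We give a new proof of this result.

\begin{thm}[Theorem \ref{sd}]\label{intro}
For every $d>0$, the map
\[SD:H^0(W(2,0,2),\lambda_2(d))^{\vee}\ra H^0(\md,\z_d^2(2))\]
is an isomorphism.
\end{thm}

In \cite{Y1}, injectivity comes from a Fourier transform. Surjectivity comes from an induction from $d-3$ to $d$, which relates the theta divisor of $\md$ to $M(d-3,0)$ through a Hilbert scheme of points and needs a series of codimension estimates. Yuan later gave a second proof \cite{Y2}, valid for all pairs $(u_d,c^r_r)$. It rests on the Derksen--Weyman spanning theorem for semi-invariants of quivers \cite{DW}, on Dr\'ezet's description of the moduli spaces of height zero \cite{Dr}, and on a comparison of birational models which again uses the Fourier transform.

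Our proof uses none of these tools. Besides the basic set-up, it needs two classical facts that are also inputs to \cite{Y1}: the space $\md$ is an irreducible variety, and $W(2,0,2)$ is the $\p^5$ of conics in the dual plane. We restrict sections of $\z^2_d(2)$ to the sheaves $\bigoplus_i\mo_{L_i}(-1)$. On these sheaves $\sigma$ can be written down, and one sees that $SD$ followed by restriction is an isomorphism onto a space of symmetric tensors. It remains to show that restriction is injective. This is a statement about polynomial functions of a matrix of linear forms (Theorem \ref{key}), and we prove it by hand.

The closest earlier work is \cite{Y2}, to which we owe the idea of treating these sections as semi-invariants of matrices of linear forms. Restriction to diagonal matrices is a classical device for forms in two variables, where a general matrix can be diagonalized (see for instance Claim 3.4 in \cite{IOT}). In three variables a general matrix cannot be diagonalized, and we use instead a three-term relation of the classical Pl\"ucker--Garnir type. Relations of this type are used to shorten the cycles of a graph in \cite{HMSV}, in the study of points on a line. The numerical consequence of Theorem \ref{key} can also be derived from known Kronecker coefficients \cite{GWXZ,Ma}; see Remark \ref{kron}.

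Section 2 fixes the notation and states the results we quote. Injectivity of $SD$ is proved in Section 3, and surjectivity in Section 4.

\section{Notations and Preliminaries.}
\begin{enumerate}
\item We work over $\bc$ and fix $d>0$. For a vector space $E$, we write $\p(E)$ for the space of lines in $E$. Let $H$ be the class of a line in $\p^2$ and let $V:=H^0(\mo_{\p^2}(1))$. Thus $\dim V=3$ and $|dH|=\p(S^dV)$.

\item\label{itemP} Let $Q$ be the 6-dimensional space of quadratic forms on $V$. Let $P_d$ be the space of polynomials in $(l_1,\dots,l_d)\in V^d$ that are symmetric under permutations of the $l_i$ and homogeneous of degree 2 in each $l_i$. This is the space of symmetric tensors in $Q^{\otimes d}$. It therefore has dimension $\binom{d+5}{5}$ and is spanned by the polynomials $q(l_1)\cdots q(l_d)$ with $q\in Q$.

\item\label{itemM} The scheme $\md$ is reduced and irreducible (Theorem 3.1 in \cite{LP1}).

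\item\label{itemT} There is a morphism $\pi:\md\ra|dH|$ taking a sheaf to its Fitting support. If $\z_d$ denotes the determinant line bundle of the class $[\mo_{\p^2}]$, then $\z_d^2(2)=\z_d^{\otimes2}\otimes\pi^*\mo_{|dH|}(2)$, as the notation suggests (Proposition 2.8 in \cite{LP2}). The canonical section $\theta$ of $\z_d$ is nonzero exactly on the open set
\[U:=\{[F]\in\md\mid H^0(F)=0\}\]
(see \cite{Da}).

\item\label{itemW} A line $L$ is a \emph{jumping line} of a semistable sheaf $G$ of class $c^2_2$ if $H^0(G\otimes\mo_L(-1))\neq0$, or equivalently $H^1(G\otimes\mo_L(-1))\neq0$. The jumping lines form a conic in $\p(V)$, and the resulting Barth morphism $\beta:W(2,0,2)\ra\p(Q)$ is an isomorphism (see \cite{Ba} for vector bundles, and Section 4 of \cite{LP1} and Section 1 of \cite{LPT}). Explicitly, if $\beta([G])=[q]$ and $L$ has equation $l\in V$, then
\begin{equation}\label{jump}
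H^0(G\otimes\mo_L(-1))\neq0\iff q(l)=0.
\end{equation}

\item Let $R$ be the vector space of $d\times d$ matrices with entries in $V$. For $A\in R$ we have $\det A\in S^dV$, and we put $R^o:=\{A\in R\mid\det A\neq0\}$. A polynomial function $f:R\ra\bc$ is a \emph{semi-invariant of weight 2} if
\begin{equation}\label{weight}
f(gAh)=(\det g)^2(\det h)^2f(A)\quad\text{for all }g,h\in GL_d(\bc),\ A\in R.
\end{equation}
\end{enumerate}

\section{Injectivity of the strange duality map.}
We shall construct a restriction map $\rho:H^0(\md,\z_d^2(2))\ra P_d$ with the following property.

\begin{prop}\label{inj}
The composition $\rho\circ SD$ is an isomorphism. In particular $SD$ is injective.
\end{prop}

Each $A\in R^o$ defines a sheaf $F_A$ by the exact sequence
\[0\ra\mo_{\p^2}(-2)^{\oplus d}\xrightarrow{\ A\ }\mo_{\p^2}(-1)^{\oplus d}\ra F_A\ra0.\]
This sheaf has class $u_d$, has Fitting support $\{\det A=0\}$, and has no cohomology. A nonzero subsheaf of $F_A$ has no sections, so it is 1-dimensional with $\chi\leq0$. Hence $F_A$ is semistable. Since the first map is injective for every $A\in R^o$, the $F_A$ form a flat family (Lemma 2.1.4 in \cite{HL}). We obtain a morphism
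\[\phi:R^o\ra U,\qquad A\mapsto[F_A].\]

\begin{lemma}\label{fs}
There is a linear map $s\mapsto f_s$ from $H^0(\md,\z^2_d(2))$ to the space of semi-invariants of weight 2 such that, for $A\in R^o$,
\[f_s(A)=0\iff s([F_A])=0.\]
\end{lemma}
\begin{proof}
On $U$, the quotient $s/\theta^2$ is a section of $\pi^*\mo_{|dH|}(2)$. Its value at $[F_A]$ is therefore a quadratic form on the line $\bc\cdot\det A\subset S^dV$. Define $f_s(A)$ to be the value of this form at the vector $\det A$. Then $f_s$ is a regular function on $R^o$, it depends linearly on $s$, and it has the stated zeros. It satisfies (\ref{weight}) because $F_{gAh}\cong F_A$ and $\det(gAh)=\det g\cdot\det h\cdot\det A$.

Choose a basis $x,y,z$ of $V$ and write $A=xA_1+yA_2+zA_3$. Then $R\setminus R^o$ is contained in $\{\det A_1=\det A_2=0\}$, which has codimension 2 in $R$. So $f_s$ extends uniquely to a polynomial on $R$, and (\ref{weight}) still holds by continuity.
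\end{proof}

We now define
\[\rho(s)(l_1,\dots,l_d):=f_s(\diag(l_1,\dots,l_d)).\]
Applying (\ref{weight}) with diagonal matrices and with permutation matrices shows that $\rho(s)\in P_d$. If all the $l_i$ are nonzero and $L_i:=\{l_i=0\}$, then
\begin{equation}\label{lines}
F_{\diag(l_1,\dots,l_d)}=\mo_{L_1}(-1)\oplus\cdots\oplus\mo_{L_d}(-1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{inj}]
Identify $W(2,0,2)$ with $\p(Q)$ by $\beta$. Then $\lambda_2(d)\cong\mo_{\p(Q)}(e)$ for some integer $e$, and $e\geq0$ because $\sigma\neq0$. Sections of $\lambda_2(d)$ are forms of degree $e$ on $Q$, so each $q\in Q$ gives an evaluation functional $\ev_q\in H^0(\lambda_2(d))^\vee$. Write $\sigma=\sum_k t_k\otimes s_k$ and consider the polynomial
\[\Sigma(q,l_1,\dots,l_d):=\rho(SD(\ev_q))(l_1,\dots,l_d)=\sum_kt_k(q)\,\rho(s_k)(l_1,\dots,l_d)\]
on $Q\times V^d$. It is homogeneous of degree $e$ in $q$ and of degree 2 in each $l_i$.

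Suppose that $q$ and all the $l_i$ are nonzero; this excludes only a set of codimension 3. The section $SD(\ev_q)$ is the restriction of $\sigma$ to $\{[q]\}\times\md$. So Lemma \ref{fs}, together with (\ref{sigma}), (\ref{lines}) and (\ref{jump}), gives
\[\Sigma(q,l_1,\dots,l_d)=0\iff q(l_i)=0\text{ for some }i.\]
Each $q(l_i)$ is an irreducible polynomial on $Q\times V^d$, since it is linear in $q$ and its coefficients, the quadratic monomials in the coordinates of $l_i$, have no common factor. Hence $\Sigma=c\prod_iq(l_i)^{a_i}$ for some $c\in\bc^*$ and some integers $a_i$. The degree in $l_i$ forces $a_i=1$, so
\begin{equation}\label{formula}
\rho(SD(\ev_q))=c\cdot q(l_1)\cdots q(l_d).
\end{equation}
These products span $P_d$, so $\rho\circ SD$ is surjective. The degree in $q$ forces $e=d$, so the source of $\rho\circ SD$ has dimension $\binom{d+5}{5}=\dim P_d$. Therefore $\rho\circ SD$ is an isomorphism.
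\end{proof}

\section{Surjectivity of the strange duality map.}
In view of Proposition \ref{inj}, it suffices to prove that $\rho$ is injective. The heart of the matter is the following statement, which involves no geometry.

\begin{thm}\label{key}
A semi-invariant $f$ of weight 2 that vanishes on all diagonal matrices in $R$ is zero.
\end{thm}
\begin{proof}
By (\ref{weight}), $f$ is homogeneous of degree $2d$. Let $\tf:S^{2d}R\ra\bc$ be its polarization, that is, the unique linear form with $\tf(A^{2d})=f(A)$ for all $A\in R$. Here and below, powers and products of elements of $R$ are taken in the symmetric algebra of the vector space $R$. By uniqueness, the substitution $A\mapsto gAh$ multiplies $\tf$ by $(\det g)^2(\det h)^2$.

For $v\in V$, let $v_{ij}\in R$ be the matrix with $v$ in position $(i,j)$ and zeros elsewhere. Call a product of $2d$ such elements a \emph{monomial}. The monomials span $S^{2d}R$. The \emph{graph} of a monomial is the bipartite graph whose vertices are the $d$ rows and the $d$ columns, with one edge, labelled $v$, between row $i$ and column $j$ for each factor $v_{ij}$. Taking $g$ and $h$ diagonal, we see that a monomial $m$ can have $\tf(m)\neq0$ only if every vertex lies on exactly two edges. Its graph is then a disjoint union of cycles of even length, where a double edge counts as a cycle of length 2.

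We need one relation. Let $i\neq i'$ be rows, let $j,k$ be columns, let $u,v,w\in V$, and let $m'$ be a product of $2d-3$ factors, none of them in row $i$. The operation that adds $t$ times row $i$ to row $i'$ has determinant 1 and fixes $m'$. Applying it to $u_{ij}v_{ij}w_{ik}m'$ shows that
\[\tf\big((u_{ij}+tu_{i'j})(v_{ij}+tv_{i'j})(w_{ik}+tw_{i'k})\,m'\big)\]
does not depend on $t$. The coefficient of $t$ gives
\begin{equation}\label{three}
\tf(u_{ij}v_{i'j}w_{ik}\,m')+\tf(v_{ij}u_{i'j}w_{ik}\,m')+\tf(u_{ij}v_{ij}w_{i'k}\,m')=0.
\end{equation}
Apart from the edges of $m'$, the graphs of these three monomials are
\[
\xymatrix{i\ar@{-}[r]^{u}\ar@{-}[d]_{w}&j\ar@{-}[d]^{v}\\ k&i'}
\qquad\qquad
\xymatrix{i\ar@{-}[r]^{v}\ar@{-}[d]_{w}&j\ar@{-}[d]^{u}\\ k&i'}
\qquad\qquad
\xymatrix{i\ar@{-}@/^/[r]^{u}\ar@{-}@/_/[r]_{v}&j\\ k\ar@{-}[r]_{w}&i'}
\]
The same relation holds with the roles of rows and columns exchanged.

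Now assume $f\neq0$. Among the monomials with $\tf(m)\neq0$, choose one whose graph $\Gamma$ has the largest number of connected components.

Suppose first that $\Gamma$ contains a cycle of length $p\geq4$. Keep $\Gamma$ and the labels outside this cycle fixed, and let the $p$ labels on the cycle vary. Then $\tf$ defines a nonzero multilinear form $T:V^p\ra\bc$. We claim that exchanging the labels of two consecutive edges changes the sign of $T$. By the symmetry between rows and columns, we may assume that the two edges meet at a column $j$. They are then $u_{ij}$ and $v_{i'j}$, and $i\neq i'$ because $p\geq4$. Let $w_{ik}$ be the other edge at row $i$, and let $m'$ be the product of all the remaining factors. No factor of $m'$ lies in row $i$, so (\ref{three}) applies. In its third monomial our cycle has been split into a double edge and a cycle of length $p-2$. That graph has more components than $\Gamma$, so the third term vanishes for all labels, by the choice of $\Gamma$. This proves the claim. Since transpositions of consecutive edges generate the symmetric group, $T$ is alternating. But $p\geq4>\dim V$, so $T=0$, a contradiction.

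Hence $\Gamma$ consists of $d$ double edges. Permuting the columns does not change $\tf$, so we may assume that every factor of $m$ lies in the subspace $D\subset R$ of diagonal matrices. The space $S^{2d}D$ is spanned by the powers $A^{2d}$ with $A\in D$, and $\tf$ vanishes on these by hypothesis. So $\tf(m)=0$, again a contradiction.
\end{proof}

To return from matrices to sections we need the following well-known fact (see \cite{Bea}). We include the proof.

\begin{lemma}\label{onto}
The morphism $\phi:R^o\ra U$ is surjective.
\end{lemma}
\begin{proof}
Let $[F]\in U$, so that $H^0(F)=H^1(F)=0$, and let $C$ be the Fitting support of $F$. Choose a basis $x,y,z$ of $V$ such that the point $x=y=0$ is not on $C$. The projection $\nu=(x:y):C\ra\p^1$ is finite, so $\nu_*F$ has no cohomology and has Hilbert polynomial $n\mapsto dn$. Hence $\nu_*F\cong\mo_{\p^1}(-1)^{\oplus d}$. This means that $N:=\bigoplus_nH^0(F(n))$ is a free $\bc[x,y]$-module on $d$ generators of degree 1. Multiplication by $z$ acts on these generators by a matrix $B$ of linear forms in $x,y$. Therefore $N$, as a $\bc[x,y,z]$-module, is the cokernel of $A:=zI-B$. As $\det A$ is monic in $z$, we have $A\in R^o$, and $F\cong F_A$.
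\end{proof}

\begin{thm}\label{sd}
For every $d>0$, both maps
\[H^0(W(2,0,2),\lambda_2(d))^{\vee}\xrightarrow{\ SD\ }H^0(\md,\z_d^2(2))\xrightarrow{\ \rho\ }P_d\]
are isomorphisms. In particular $h^0(\md,\z^2_d(2))=\binom{d+5}{5}$.
\end{thm}
\begin{proof}
Suppose that $\rho(s)=0$. Then $f_s=0$ by Theorem \ref{key}, so $s$ vanishes at every point of $U$ by Lemmas \ref{fs} and \ref{onto}. Since $U$ is a nonempty open subset of the reduced and irreducible scheme $\md$, we get $s=0$. Thus $\rho$ is injective. By Proposition \ref{inj} the composition $\rho\circ SD$ is bijective, and so $\rho$ and $SD$ are both bijective.
\end{proof}

\begin{rem}\label{kron}
Theorem \ref{key} and Proposition \ref{inj} show that the semi-invariants of weight 2 form a space isomorphic to $S^d(S^2V^\vee)$. This agrees with a known character formula, which we have not used. By Schur--Weyl duality, the multiplicity of the Schur module $S_\mu V^\vee$ in that space is the Kronecker coefficient of the partitions $(2^d),(2^d),\mu$. It equals the Kronecker coefficient of $(d,d),(d,d),\mu$. For $\mu$ with at most three parts, this is 1 if all parts are even and 0 otherwise \cite{GWXZ,Ma}, and these are exactly the multiplicities in $S^d(S^2V^\vee)$.
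\end{rem}

\begin{rem}
The argument is particular to weight 2. For $d=2$, the discriminant of the conic $\det A$ is a nonzero polynomial that satisfies (\ref{weight}) with exponent 3 in place of 2, and it vanishes on all diagonal matrices. So restriction to unions of lines does not by itself give the result of \cite{Y2} for the pairs $(u_d,c^r_r)$ with $r\geq3$.
\end{rem}

\end{document}
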